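\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Sperner's theorem for the Fibonacci and Lucas cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q(G)$ be the family of independent sets of a graph $G$, ordered by inclusion. Falgas-Ravry showed that when $G$ is a path, the width of $Q(G)$ is within a constant factor of the size of a largest layer, and conjectured that the two are equal. We prove this for every path and every cycle, and show that the largest layers are the only maximum antichains. For fixed $\ell$, we show that the $\ell$th power of a long path or cycle has width equal to the size of a largest layer if and only if $\ell\le2$. In particular, Falgas-Ravry's corresponding conjecture for vertex-transitive graphs is false.
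\end{abstract}

\section{Introduction}

\subsection{The $G$-independent hypercube}
Let $G$ be a graph on $[n]=\{1,\dots,n\}$.
\begin{definition}
The \emph{$G$-independent hypercube} $Q(G)$ is the family of independent sets of $G$. Its members of size $r$ form the \emph{layer} $Q^{(r)}(G)$, whose size we denote by $q_r=q_r(G)$. For $\A\subseteq Q(G)$ we write $\A^{(r)}=\A\cap Q^{(r)}(G)$.
\end{definition}
Our main examples are the path $P_n$ and the cycle $C_n$ (with $n\geq3$), for which $Q(G)$ is called the \emph{Fibonacci cube} and the \emph{Lucas cube} respectively. We also consider the powers $P_n^\ell$ and $C_n^\ell$, in which vertices at distance at most $\ell$ are joined. It is natural to ask which theorems of extremal set theory remain true in these spaces. The Erd\H{o}s--Ko--Rado theorem does, as Talbot~\cite{Talbot} showed for the Lucas cube. This paper is about Sperner's theorem.

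\subsection{Antichains of independent sets}
An \emph{antichain} is a family in which no set contains another. The \emph{width} $s(G)$ is the maximum size of an antichain in $Q(G)$. Each layer is an antichain, and we say that $Q(G)$ is \emph{Sperner} if $s(G)=\max_r q_r$. Sperner's theorem~\cite{Sperner} says that this is so when $G$ has no edges.

The problem of determining $s(P_n)$ was raised by Cohen, Fachini and K\"orner~\cite{CFK}, who proved $s(P_n)\le|Q(P_{n-1})|$. Falgas-Ravry~\cite{FR} found the order of magnitude.
\begin{theorem}[Falgas-Ravry]\label{thm:FR}
For some absolute constant $C>1$ and all $n$, we have $s(P_n)\le C\max_r q_r(P_n)$.
\end{theorem}
He also made two conjectures.
\begin{conjecture}[\cite{FR}]\label{conj:path}
$Q(P_n)$ is Sperner for every $n$.
\end{conjecture}
\begin{conjecture}[\cite{FR}]\label{conj:vt}
$Q(G)$ is Sperner for every vertex-transitive graph $G$.
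\end{conjecture}
Conjecture~\ref{conj:path} is verified in~\cite{FR} for $n\le10$, and we know of no later improvement of Theorem~\ref{thm:FR}. The usual linear algebra method does not settle the problem: Nguyen and Tran~\cite{NT} showed that the inclusion matrices between consecutive layers of $Q(P_n)$ all have full rank exactly when $n\in\{1,\dots,7,9,10,13\}$.

\subsection{Results and structure of the paper}
Our main result proves Conjecture~\ref{conj:path} and identifies the extremal families.
\begin{theorem}\label{thm:main}
Let $G$ be $P_n$ or $C_n$. The antichains of maximum size in $Q(G)$ are exactly its largest layers. In particular,
\[s(P_n)=\max_r\binom{n-r+1}{r}\qquad\text{for every }n\ge1.\]
Moreover, with $R=\lceil n/3\rceil$, every antichain $\A\subseteq Q(G)$ satisfies
\begin{equation}\label{eq:LYM}
\sum_r\frac{|\A^{(r)}|}{q_{\min(r,R)}}\le1.
\end{equation}
\end{theorem}
Inequality~\eqref{eq:LYM} is an analogue of the LYM inequality, of the kind sought in~\cite[Section~6.1]{FR}. It comes from a result on shadows. For $\A\subseteq Q^{(r)}(G)$, the \emph{upper} and \emph{lower shadows} $\partial^+\A$ and $\partial^-\A$ consist of the independent sets obtained from members of $\A$ by adding and by deleting a vertex, respectively. If $q_{r+1}>0$, we say that $Q(G)$ has \emph{normalised matching at $r$} when
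\begin{equation}\label{eq:NM}
\frac{|\partial^+\A|}{q_{r+1}}\ge\frac{|\A|}{q_r}\qquad\text{for all }\A\subseteq Q^{(r)}(G).
\end{equation}
\begin{theorem}\label{thm:NM}
Let $G$ be $P_n$ or $C_n$, and suppose $q_{r+1}>0$. Then $Q(G)$ has normalised matching at $r$ if and only if $n\ge3r+1$. If $n\ge3r+2$, equality holds in~\eqref{eq:NM} only when $\A$ is empty or the whole layer.
\end{theorem}

We next determine how far the Sperner property extends to powers.
\begin{theorem}\label{thm:powers}
Fix $\ell\ge2$, and let $G_n$ be $P_n^\ell$ or $C_n^\ell$.
\begin{enumerate}[(i)]
\item If $\ell=2$, then $Q(G_n)$ is Sperner for all sufficiently large $n$.
\item If $\ell\ge3$, then $\liminf_{n\to\infty}s(G_n)/\max_r q_r(G_n)>1$.
\end{enumerate}
\end{theorem}
In~\cite[Section~5]{FR}, Theorem~\ref{thm:FR} is extended to a class of graph sequences which is stated there to include these powers, and it is asked whether the constant can be replaced by $1+o(1)$ throughout the class. By part~(ii), it cannot be for $\ell\geq3$. Part~(ii) also disproves Conjecture~\ref{conj:vt}, which in fact fails by an unbounded factor.
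\begin{theorem}\label{thm:vt}
For each integer $\alpha\ge2$, the supremum of $s(G)/\max_r q_r(G)$ over vertex-transitive graphs with independence number $\alpha$ is $\alpha-1$.
\end{theorem}

Section~\ref{sec:prelim} reduces shadow inequalities to the construction of edge weights. In Section~\ref{sec:main} we give an explicit weighting and prove Theorems~\ref{thm:main} and~\ref{thm:NM}. Section~\ref{sec:other} contains the proofs of Theorems~\ref{thm:powers} and~\ref{thm:vt}, and Section~\ref{sec:conclusion} discusses unions of antichains and some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shadows and antichains}
The following lemma combines Sperner's pushing argument with the standard passage from normalised matching to the LYM inequality; see~\cite{Kleitman,Engel}.
\begin{lemma}\label{lem:push}
Let $0\le a\le b$ with $q_b>0$. Suppose that
\begin{enumerate}[(i)]
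\item $|\partial^+\A|\ge|\A|$ whenever $\A\subseteq Q^{(r)}(G)$ and $r<a$;
\item $Q(G)$ has normalised matching at $r$ whenever $a\le r<b$;
\item $|\partial^-\B|\ge|\B|$ whenever $\B\subseteq Q^{(r+1)}(G)$ and $r\ge b$.
\end{enumerate}
Let $\bar r$ be the integer in $[a,b]$ nearest to $r$. Then every antichain $\A$ satisfies $\sum_r|\A^{(r)}|/q_{\bar r}\le1$. In particular $Q(G)$ is Sperner.
\end{lemma}
\begin{proof}
While the top layer of $\A$ is above $b$, replace it by its lower shadow. Then, while the bottom layer is below $a$, replace it by its upper shadow. At each step the new sets were not already in the family, the family remains an antichain, and the sum does not decrease. So assume that $\A$ lies in the layers $a,\dots,b$.

Let $\U_r$ be the family of independent $r$-sets containing a member of $\A$. Then $\U_a=\A^{(a)}$, and $\U_{r+1}$ is the disjoint union of $\partial^+\U_r$ and $\A^{(r+1)}$. Hence
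\begin{equation}\label{eq:step}
\frac{|\U_{r+1}|}{q_{r+1}}\ge\frac{|\U_r|}{q_r}+\frac{|\A^{(r+1)}|}{q_{r+1}}\qquad(a\le r<b).
\end{equation}
Add these inequalities and use $|\U_b|\le q_b$.
\end{proof}

\subsection{Gap vectors}\label{sec:gaps}
Consider two non-empty layers $Q^{(r)}(P_n^\ell)$ and $Q^{(r+1)}(P_n^\ell)$, which we call \emph{lower} and \emph{upper}. Let $\Gamma$ be the bipartite graph of inclusions between them, and put
\[L=\ell+1,\qquad k=r+1,\qquad m=n+\ell-Lr.\]
Given an independent set $\{a_1<\dots<a_r\}$, set $a_0=1-L$ and $a_{r+1}=n+L$. Its \emph{gaps} are the numbers $g_i=a_i-a_{i-1}-L$ for $1\le i\le k$. Writing $|g|$ for the sum of the entries of $g$, we may identify the lower and upper layers with
\[\{g\in\mathbb Z_{\ge0}^{k}:|g|=m\}\qquad\text{and}\qquad\{h\in\mathbb Z_{\ge0}^{k+1}:|h|=m-L\}.\]
Adding a vertex \emph{splits} an entry $g_i$ into consecutive entries $j,j'\geq0$ with $j+j'=g_i-L$. Deleting the $i$th vertex of $h$ merges $h_i$ and $h_{i+1}$.

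We can also write $h$ as a word with $m-L$ stars and $k$ bars, of length at most $n$. Exchanging an adjacent star and bar moves one vertex of the set by one step. Two upper sets related by such a \emph{swap} therefore have a common neighbour in $\Gamma$.

\subsection{Rules and edge weights}
\begin{definition}
A \emph{rule} is a real function $F(j;p)$ of $j\in\mathbb Z_{\ge0}$ and $p\in\mathbb Z_{\ge0}^k$ with $j+|p|=m-L$. For upper $h$ and lower $g$, put
\[F^-(h)=\sum_{i=1}^{k+1}F(h_i;h^i),\qquad
F^+(g)=\sum_{i=1}^k\ \sum_{j+j'=g_i-L}F(j;g^{i,j'}),\]
where $h^i$ is $h$ with its $i$th entry deleted, and $g^{i,j'}$ is $g$ with its $i$th entry replaced by $j'$.
\end{definition}
\begin{lemma}\label{lem:weights}
For any rule $F\ge0$, the edges of $\Gamma$ can be given weights, each at least $\min F$, so that the total weight at each upper $h$ is $F^-(h)$ and the total weight at each lower $g$ is $\frac{k+1}{k}F^+(g)$.
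\end{lemma}
\begin{proof}
For $1\le i\le k$, give the edge that deletes the $i$th vertex of $h$ the weight
\[\frac{k+1-i}{k}F(h_i;h^i)+\frac ikF(h_{i+1};h^{i+1}).\]
In the total at $h$, the coefficient of $F(h_i;h^i)$ is $\frac{k+1-i}{k}+\frac{i-1}{k}=1$ for each $1\le i\le k+1$. The edges at $g$ that split its $i$th entry have total weight
\[\sum_{j+j'=g_i-L}\left(\frac{k+1-i}{k}F(j;g^{i,j'})+\frac ikF(j';g^{i,j})\right)
=\frac{k+1}{k}\sum_{j+j'=g_i-L}F(j;g^{i,j'}).\qedhere\]
\end{proof}

\subsection{From paths to cycles}\label{sec:cycles}
Let $n\ge2\ell+2$. Deleting a vertex $v$ and its neighbours from $C_n^\ell$ leaves a copy of $P_{n-2\ell-1}^\ell$. For $r\geq1$ and $\A\subseteq Q^{(r)}(C_n^\ell)$, regard $\A_v=\{A\setminus\{v\}:v\in A\in\A\}$ as a family of independent sets in this copy. Then
\begin{equation}\label{eq:links}
\sum_v|\A_v|=r|\A|\qquad\text{and}\qquad\partial^\pm(\A_v)\subseteq(\partial^\pm\A)_v.
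\end{equation}
The first identity, applied to $\A$ and to the whole layer, shows that the density of $\A$ in its layer is the average of the densities of the $\A_v$ in theirs. So normalised matching at $r-1$ for $P_{n-2\ell-1}^\ell$ implies normalised matching at $r$ for $C_n^\ell$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:NM}}\label{sec:main}

\subsection{Strategy}
In this section $L=2$ and $m=n+1-2r$, so the condition $n\ge3r+1$ reads $m\ge k+1$. Both theorems follow from the next lemma.
\begin{lemma}\label{lem:key}
If $L=2$ and $m\ge k+1$, there is a rule $F\ge0$ such that, for all lower $g$ and upper $h$,
\[F^+(g)=\binom m{k+1}\qquad\text{and}\qquad F^-(h)=\binom{m-2}{k}+2\binom{m-2}{k-1}.\]
If $m\ge k+2$, this rule is strictly positive.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:NM} from Lemma~\ref{lem:key}]
First let $G=P_n$ with $n\ge3r+1$. Lemmas~\ref{lem:weights} and~\ref{lem:key} give non-negative edge weights whose vertex totals are positive and constant on each side of $\Gamma$. Scale the weights to have sum $1$. The edges at $\A$ then have weight $|\A|/q_r$. They are among the edges at $\partial^+\A$, which have weight $|\partial^+\A|/q_{r+1}$. This proves~\eqref{eq:NM}.

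If $n\ge3r+2$, all weights are positive, so equality forces $\A\cup\partial^+\A$ to be a union of components of $\Gamma$. But $\Gamma$ is connected: any two upper sets are related by a sequence of swaps, and every lower set has a neighbour because $m>k$. So $\A$ is empty or the whole layer.

Now let $G=C_n$. The case $r=0$ is trivial, and for $r\ge1$ and $n\geq 3r+1$ we get~\eqref{eq:NM} from Section~\ref{sec:cycles}. Suppose that $n\ge3r+2\geq5$ and equality holds. Then each $\A_v$ is empty or a whole layer, and $\partial^+(\A_v)=(\partial^+\A)_v$ for all $v$. Let $\A_v$ be non-empty, and let $u\neq v$ be a non-neighbour of $v$. As $r$ vertices dominate at most $3r<n$ vertices, $\{u,v\}$ extends to an independent $(r+1)$-set. This set lies in $\partial^+\A$, so $\A_u$ is non-empty too. The complement of $C_n$ is connected, so $\A$ is empty or the whole layer.

Finally suppose $n\le3r$. For $P_n$ we have $m\le k$, so some lower set has all its gaps at most $1$. It is a maximal independent set, and the family consisting of it alone violates~\eqref{eq:NM}. For $C_n$, add a vertex $v$ to a maximal independent $(r-1)$-set in the corresponding copy of $P_{n-3}$.
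\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:NM}]
We treat the high layers by counting edges, as in~\cite[Section~4.2]{FR}. If an independent $r$-set of $P_n$ can be extended by a vertex, the number of ways to do so is $\sum_i\max(g_i-1,0)\le m-1=n-2r$. The same bound holds in $C_n$, since $Q(C_n)\subseteq Q(P_n)$. For $r\ge R$ we have $n-2r\le r$, so
\begin{equation}\label{eq:down}
|\partial^-\B|\ge\frac{r+1}{r}|\B|\qquad\text{for all }\B\subseteq Q^{(r+1)}(G).
\end{equation}
For $r<R$ we have $n\ge3r+1$, and Theorem~\ref{thm:NM} applies. Lemma~\ref{lem:push} with $a=0$ and $b=R$ now gives~\eqref{eq:LYM} and shows that $Q(G)$ is Sperner.

Let $\A$ be a maximum antichain. By~\eqref{eq:down} it has no set of size greater than $R$. By~\eqref{eq:LYM} it meets only largest layers, and every inequality~\eqref{eq:step} is tight. Suppose that $\A$ meets more than one layer, and let $r$ be the lowest. Then $\U_r=\A^{(r)}$ is neither empty nor the whole layer. So $r\ge1$, and Theorem~\ref{thm:NM} forces $n=3r+1$. Hence $R=r+1$ and $q_r=q_{r+1}$. However, each independent $r$-set has at most $n-2r=r+1$ extensions, and $\{2,5,\dots,3r-1\}$ has only one. Double counting gives $q_{r+1}<q_r$, a contradiction.
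\end{proof}

\subsection{Construction of the rule}
Define polynomials $u_j,v_j$ in $x,y$ by
\[U=\sum_{j\ge0}u_jz^j=\frac1{1-xz-yz^2},\qquad V=\sum_{j\ge0}v_jz^j=\frac{1+yz}{1-xz-yz^2}.\]
Their coefficients are non-negative. The monomials of $u_j$ are $x^{j-2b}y^b$ for $0\le b\le j/2$, and $v_j=u_j+yu_{j-1}$, where $u_{-1}=0$. So every monomial $x^ay^b$ of $v_j$ satisfies
\begin{equation}\label{eq:degrees}
a+b\le j\qquad\text{and}\qquad a+2b\le j+1.
\end{equation}
For a vector $p$, write $v_p=\prod_iv_{p_i}$. When $x+y=1$ we have $1-xz-yz^2=(1-z)(1+yz)$, so every $v_j$ equals $1$ on this line. Consequently
\begin{equation}\label{eq:divide}
\frac{v_p}{1-x-y}=\frac1{1-x-y}+(\text{a polynomial of degree less than }|p|).
\end{equation}

Consider the derivations $D_1=x\partial_x+y\partial_y$ and $D_2=x\partial_x+2y\partial_y$. The derivation $z\partial_z-D_1$ annihilates $xz$ and $yz$ and fixes $yz^2$, so it sends $V$ to $yz^2UV$. The derivation $z\partial_z-D_2$ annihilates $xz$ and $yz^2$ and negates $yz$, so it sends $V$ to $-yzU=U-V$. Comparing coefficients of $z^d$ gives
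\begin{equation}\label{eq:identities}
y\sum_{j+j'=d-2}u_jv_{j'}=(d-D_1)v_d,\qquad u_d=(d+1-D_2)v_d.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $X=m-k-1\ge0$. For a formal power series $\Phi$ in $x,y$, let $[\Phi]$ denote its coefficient of $x^Xy^{k+1}$. Our rule is
\[F(j;p)=[\Lambda\,y\,u_j\,v_p],\qquad\text{where }\Lambda=\log\frac1{1-x-y}.\]
All the factors have non-negative coefficients, so $F\ge0$.

For every $\Phi$ we have $[D_1\Phi]=m[\Phi]$ and $[D_2\Phi]=(m+k+1)[\Phi]$. Taking $\Phi=\Lambda W$ for a polynomial $W$ and using the product rule, we obtain
\begin{equation}\label{eq:parts}
\begin{split}
[\Lambda\,(m-D_1)W]&=\left[\frac{(x+y)W}{1-x-y}\right],\\
[\Lambda\,(m+k+1-D_2)W]&=\left[\frac{(x+2y)W}{1-x-y}\right].
\end{split}
\end{equation}

Let $g$ be a lower set. By the first identities in~\eqref{eq:identities} and~\eqref{eq:parts},
\[F^+(g)=[\Lambda\,(m-D_1)v_g]=\left[\frac{v_g}{1-x-y}\right]-[v_g].\]
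We are extracting a coefficient of total degree $m=|g|$, so by~\eqref{eq:divide} the first term is $\binom m{k+1}$. By~\eqref{eq:degrees}, each monomial $x^ay^b$ of $v_g$ has $a+2b\le m+k<X+2(k+1)$, so the second term is zero.

Let $h$ be an upper set. It has $k+1$ entries with sum $m-2$, so the second identities in~\eqref{eq:identities} and~\eqref{eq:parts} give
\begin{align*}
F^-(h)&=[\Lambda\,y\,(m+k-1-D_2)v_h]=[\Lambda\,(m+k+1-D_2)(yv_h)]\\
&=\left[\frac{(xy+2y^2)v_h}{1-x-y}\right]=\left[\frac{xy+2y^2}{1-x-y}\right]
=\binom{m-2}k+2\binom{m-2}{k-1}.
\end{align*}
Here we removed $v_h$ using~\eqref{eq:divide}, since the difference is a polynomial of degree less than $m$.

It remains to prove strict positivity when $X\ge1$. Every non-constant monomial occurs in $\Lambda$, and $yu_jv_p$ has degree less than $m$. So it suffices to find a monomial of $u_jv_p$ dividing $x^Xy^k$. From $u_j$ choose $x^{j-2b}y^b$ with $b=\min(k,\lfloor j/2\rfloor)$; note that $j-2b\le\max(1,j-2k)\le X$. Now treat the factors $v_d$ of $v_p$ in turn. Let $x^{a'}y^{b'}$ be the quotient of $x^Xy^k$ by the monomials chosen so far. Since $X+k>j+|p|$ and each chosen monomial has degree at most the index of its factor, we have $a'+b'\ge d$. If $b'\ge\lceil d/2\rceil$, choose $y^{\lceil d/2\rceil}$; otherwise choose $x^{d-2b'}y^{b'}$. In both cases the chosen monomial occurs in $v_d$ and divides $x^{a'}y^{b'}$, as required.
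\end{proof}

\begin{example}
For $n=5$ and $r=1$ we have $k=2$ and $m=4$. The rule is symmetric in the entries of $p$, with $F(2;0,0)=F(1;1,0)=1$, $F(0;2,0)=2$ and $F(0;1,1)=3$. One checks that $F^+=4$ and $F^-=5$.
\end{example}

\section{The Sperner property for other graphs}\label{sec:other}

\subsection{Squares of paths and cycles}
Here $L=3$. We construct a rule that is almost exact, and then absorb the error using the expansion of $\Gamma$.

Let $\theta=0.6823\ldots$ be the real root of $\theta^3+\theta=1$, and put $\delta=\theta^2m-k$. For fixed $n$, this is a decreasing function of $r$. We have
\[1-z-z^3=(1-z/\theta)(1+\theta^2z+\theta z^2),\]
and the quadratic factor has non-real roots of modulus $\theta^{-1/2}>1$. Let $\D$ be the algebra of real sequences $f(0),f(1),\dots$ that converge exponentially fast to a limit. For a sequence $f$, write
\[\hat f(z)=\sum_jf(j)z^j,\qquad \bar f=(1-\theta)\hat f(\theta),\qquad Sf(d)=\sum_{j\le d-3}f(j).\]

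\begin{lemma}\label{lem:seq}
\begin{enumerate}[(i)]
\item For each $f\in\D$ there is $v\in\D$ with $Sv-v=f-\bar f$.
\item There is $w\in\D$ with $0.06\le w\le1$ and $Sw(d)-w(d)=\theta^2d-1$ for all $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The generating function of $Sv-v$ is $-(1-z-z^3)\hat v/(1-z)$. For~(i), take $\hat v=(\bar f-(1-z)\hat f)/(1-z-z^3)$. The numerator vanishes at $\theta$, so $\hat v$ is analytic in a disc of radius greater than $1$.

For~(ii), take $\hat w=1/((1-z)(1+\theta^2z+\theta z^2))$. Then $w\in\D$, and $Sw-w$ has generating function $(z/\theta-1)/(1-z)^2$, which gives the identity. We have $w(0)=1$ and $w(j)+\theta^2w(j-1)+\theta w(j-2)=1$. As $\theta^2(1+\theta+\theta^2)=1$, the numbers $e_j=w(j)-\theta^2$ satisfy
\[e_j=-\theta^2e_{j-1}-\theta e_{j-2}=-\theta^2e_{j-2}+\theta^3e_{j-3}\qquad(j\ge3).\]
Now $e_1=0.068\ldots$, $e_2=-0.396\ldots$, $e_3=0.137\ldots$ and $\theta^2+\theta^3<1$. By induction $|e_j|\le0.4$ for all $j\ge1$. Since $\theta^2=0.465\ldots$, the bounds follow.
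\end{proof}

For a lower or upper vector $p$, let $\Sigma(p)=\sum_iw(p_i)$. Our starting rule is
\[F_0(j;p)=\frac{w(j)}{\Sigma(j,p)},\]
where $(j,p)$ is the upper vector obtained by prefixing $j$ to $p$. Clearly $F_0^-=1$.

\begin{lemma}\label{lem:far}
If $\delta\ge2$, then $|\partial^+\A|\ge\frac{k+1}{k}|\A|$ for every family $\A$ of lower sets. If $\delta\le-2$, then $|\partial^-\B|\ge|\B|$ for every family $\B$ of upper sets.
\end{lemma}
\begin{proof}
The numerators of the terms of $F_0^+(g)$ add up to $\sum_iSw(g_i)=\Sigma(g)+\delta$. The denominators lie between $\Sigma(g)-1$ and $\Sigma(g)+2$. If $\delta\ge2$, this gives $F_0^+(g)\ge1$. If $\delta\le-2$ and there is at least one term, then $2<\Sigma(g)\le k$ and
\[F_0^+(g)\le\frac{\Sigma(g)-2}{\Sigma(g)-1}\le\frac k{k+1}.\]
Now use Lemma~\ref{lem:weights} and compare the weight at a family with the weight at its shadow.
\end{proof}

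In the next two lemmas $|\delta|<2$, so $k$ and $m$ are both $\Theta(n)$. All estimates are uniform in $\delta$ and in the gap vectors.

\begin{lemma}\label{lem:approx}
For $|\delta|<2$ there is a rule $F=F_0+O(k^{-2})$ with $F^-=1$ and $F^+(g)=c+O(k^{-4})$, where $c=1+O(k^{-1})$ does not depend on $g$.
\end{lemma}
\begin{proof}
On both layers put $\av f(p)=\frac1k\sum_if(p_i)$. A \emph{statistic} is a polynomial, with coefficients independent of $n$ and $r$, in $\delta$, $1/\av w$ and finitely many $\av f$ with $f\in\D$. Statistics are bounded. Call a function $\Phi$ on the lower layers \emph{regular} if there are statistics $H_0,H_1,\dots$ such that $\Phi=\sum_{t<K}k^{-t}H_t+O(k^{-K})$ for each fixed $K$. The regular functions form a ring. Write $\Phi\equiv\Psi$ if $k(\Phi-\Psi)$ is regular.

\emph{Step 1. If $v\in\D$ and $H$ is a statistic, the rule $J(j;p)=\frac1kv(j)H(j,p)$ satisfies $J^-=\av vH$ and $J^+\equiv\av{Sv}H$.}

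The first identity holds because $H$ is symmetric. For the second, splitting $g_i$ into $j,j'$ changes $\av f$ by $(f(j)+f(j')-f(g_i))/k$. By Taylor's theorem, the resulting change in $H$ is, up to $O(k^{-K})$, a finite sum of terms
\[k^{-t}H'(g)f_1(j)f_2(j')f_3(g_i),\]
where $1\le t<K$, $H'$ is a statistic and $f_1,f_2,f_3\in\D$. Multiply by $v(j)/k$ and sum over the $O(k)$ splits of $g$. The error remains $O(k^{-K})$. Writing each factor as a constant plus an exponentially decaying sequence shows that
\[f_3(d)\sum_{j+j'=d-3}v(j)f_1(j)f_2(j')=\beta d+f_4(d)\]
for a constant $\beta$ and some $f_4\in\D$. So the term above contributes $k^{-t}H'(\beta m/k+\av{f_4})$ to $J^+-\av{Sv}H$. As $m/k=\theta^{-2}(1+\delta/k)$, Step~1 follows.

\emph{Step 2. For each statistic $E$ there are a polynomial $\pi$ and a rule $J=O(k^{-1})$ with $J^-=0$ and $J^+\equiv E-\pi(\delta)$.}

Since $1/\av w=1/\bar w-(\av w-\bar w)/(\bar w\av w)$, we can write $E$ as a polynomial $\pi(\delta)$ plus a finite sum of terms $(\av f-\bar f)H$, with $f\in\D$ and $H$ a statistic. For one such term, take $v$ from Lemma~\ref{lem:seq}(i) and set
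\[J(j;p)=\frac1k\left(v(j)-w(j)\frac{\av v}{\av w}\right)H,\]
with the statistics evaluated at $(j,p)$. On the lower layer, $\av{Sv}=\av v+\av f-\bar f$ and $\av{Sw}=\av w+\delta/k$. So Step~1 gives $J^-=0$ and $J^+\equiv(\av f-\bar f)H$. Adding these rules proves Step~2.

\emph{Step 3. Iteration.} By Step~1, $F_0^+\equiv1$. Suppose that $F_{t-1}^-=1$ and $F_{t-1}^+=c_{t-1}+k^{-t}\Phi$, with $\Phi$ regular and $c_{t-1}$ independent of $g$. Choose a statistic $E\equiv\Phi$, take $J$ and $\pi$ from Step~2, and put $F_t=F_{t-1}-k^{-t}J$ and $c_t=c_{t-1}+k^{-t}\pi(\delta)$. Then $F_t^-=1$ and $k^{t+1}(F_t^+-c_t)$ is regular. Starting from $c_0=1$, we take $F=F_3$.
\end{proof}

\begin{lemma}\label{lem:near}
If $|\delta|<2$ and $n$ is large, then $Q(P_n^2)$ has normalised matching at $r$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:weights} and~\ref{lem:approx}, $\Gamma$ has edge weights, each at least $0.05/k$, with total $1$ at every upper set. The totals at the lower sets have average $\gamma=q_{r+1}/q_r$, each is $\gamma+O(k^{-4})$, and $\gamma=1+O(k^{-1})$.

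Suppose that $\B=\partial^+\A$ satisfies $|\B|<\gamma|\A|$, and put $\nu=\min(|\A|,q_r-|\A|)$. The deviations from $\gamma$ add up to zero, so the total weight at $\A$ is $\gamma|\A|+O(k^{-4}\nu)$. In particular $|\B|\ge|\A|/2$. Also $q_{r+1}-|\B|>\gamma(q_r-|\A|)$. So both $\B$ and its complement have at least $\nu/2$ members.

View the upper sets as words, as in Section~\ref{sec:gaps}. For a uniformly random permutation $\sigma$ of the positions,
\[\mathbb E|\sigma\B\setminus\B|=|\B|(q_{r+1}-|\B|)/q_{r+1}\ge\nu/4.\]
Every $\sigma$ is a product of at most $n^2/2$ adjacent transpositions, and $|\sigma\tau\B\setminus\B|\le|\sigma\B\setminus\B|+|\tau\B\setminus\B|$. So some adjacent transposition $\tau$ moves at least $\nu/(2n^2)$ sets $B\in\B$ out of $\B$. For each of them, the common neighbour of $B$ and $\tau B$ is outside $\A$. Counting the weight at $\B$, we get
\[|\B|\ge\gamma|\A|-O(k^{-4}\nu)+\frac{0.05}k\cdot\frac\nu{2n^2}\ge\gamma|\A|\]
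for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}(i)]
Let $a$ be the least $r$ with $\delta<2$, and $b$ the least $r$ with $\delta\le-2$. By Lemmas~\ref{lem:far} and~\ref{lem:near}, Lemma~\ref{lem:push} applies to $P_n^2$. By Section~\ref{sec:cycles} it also applies to $C_{n+5}^2$, with $a+1$ and $b+1$ in place of $a$ and $b$. Indeed, normalised matching transfers, and~\eqref{eq:links} turns the two inequalities of Lemma~\ref{lem:far} into $|\partial^+\A|\ge|\A|$ for $\A\subseteq Q^{(k)}(C_{n+5}^2)$ and $k|\partial^-\B|\ge(k+1)|\B|$ for $\B\subseteq Q^{(k+1)}(C_{n+5}^2)$. The condition at layer $0$ is trivial.
\end{proof}

\subsection{Higher powers}
We perturb the rank function so as to reduce its variance. This way of finding large antichains comes from the work of Alekseev and Engel on products of posets; see~\cite{Engel}. We use two published results. Hamidoune~\cite{Hamidoune} proved that $(q_r(G))_r$ is log-concave when $G$ is claw-free, as $P_n^\ell$ and $C_n^\ell$ are. Bender~\cite{Bender} proved that if integer random variables $Y_n$ have log-concave distributions without internal zeros, and $(Y_n-\mu_n)/\sigma_n$ tends in distribution to a standard normal with $\sigma_n\to\infty$, then the local limit theorem holds. In particular $\max_r\mathbb P(Y_n=r)\sim1/(\sigma_n\sqrt{2\pi})$.

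\begin{proof}[Proof of Theorem~\ref{thm:powers}(ii)]
Put $d=2\ell+1$, and let $K$ be a large constant. Let $Z(A)$ count the progressions $\{i,i+d,\dots,i+Kd\}$ contained in $A$, taken modulo $n$ in the case of the cycle.

Let $T$ be the transfer matrix whose states are the zero-one windows of length $M=Kd+1$ with no two ones within distance $\ell$. A transition shifts the window by one place. Its weight has a factor $e^x$ if the old window begins with a one, and a factor $e^y$ if the old window contains a progression. The matrix is primitive, because the zero window has a loop and communicates with every state. The sum $\sum_{A\in Q(G_n)}e^{x|A|+yZ(A)}$ is the trace of $T^n$ for the cycle, and the diagonal entry of $T^{n+M}$ at the zero window for the path. By the Perron--Frobenius theorem, it equals
\begin{equation}\label{eq:PF}
(c(x,y)+o(1))\,e^{n\psi(x,y)}
\end{equation}
uniformly near $(0,0)$. Here $c$ is positive and continuous, and $\psi$ is analytic and the same for both graphs. Substituting $(x,y)/\sqrt n$ gives convergence of moment generating functions. So for uniformly random $A\in Q(G_n)$, the vector $((|A|,Z(A))-n\nabla\psi(0,0))/\sqrt n$ is asymptotically normal, with the Hessian of $\psi$ at $(0,0)$ as its covariance matrix.

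Let $I_n=\sum_{A\in Q(P_n^\ell)}e^{x|A|}$ and $\theta=\theta(x)=e^{-\psi(x,0)}$. The recurrence $I_n=I_{n-1}+e^xI_{n-\ell-1}$ gives $\theta+e^x\theta^{\ell+1}=1$. Differentiating, we find
\[\theta'(x)<0\qquad\text{and}\qquad\psi_x(x,0)=\frac{1-\theta}{1+\ell(1-\theta)}.\]
Hence $\sigma^2:=\psi_{xx}(0,0)>0$.

By~\eqref{eq:PF} and convexity, $\psi_x(x,0)$ and $\psi_y(x,0)$ are the limiting means of $|A|/n$ and $Z(A)/n$ when $A\in Q(C_n^\ell)$ is chosen with weight $e^{x|A|}$. The sets containing a given vertex have total weight $e^xI_{n-d}$. Those containing a given progression have total weight $e^{(K+1)x}I_{n-(K+1)d}$. Therefore
\[\psi_y(x,0)=\psi_x(x,0)\,(e^x\theta^d)^K=\psi_x(x,0)\left((1-\theta)\theta^\ell\right)^K.\]
For $\ell\ge3$ we have $(\frac\ell{\ell+1})^{\ell+1}\ge(\frac34)^4>\frac1{\ell+1}$, so $\theta(0)<\frac\ell{\ell+1}$. In this range $(1-\theta)\theta^\ell$ has positive derivative in $\theta$, and so negative derivative in $x$. As $\theta$ does not depend on $K$, we may fix $K$ so large that $\psi_{xy}(0,0)<0$. Then fix a small $\varepsilon>0$ such that
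\[\tau^2:=\sigma^2+2\varepsilon\psi_{xy}(0,0)+\varepsilon^2\psi_{yy}(0,0)\in(0,\sigma^2).\]

Put $\phi(A)=|A|+\varepsilon Z(A)$. If $A\subsetneq B$ then $\phi(B)\ge\phi(A)+1$, so the sets with $\phi(A)$ in a given half-open unit interval form an antichain. Now $\phi$ is asymptotically normal with variance $\tau^2n$. Average over the $\lceil\eta\sqrt n\rceil$ unit intervals nearest its mean, and let $n\to\infty$ and then $\eta\to0$. This gives
\[s(G_n)\ge(1-o(1))\frac{|Q(G_n)|}{\tau\sqrt{2\pi n}}.\]
By the results of Hamidoune and Bender, $\max_rq_r\sim|Q(G_n)|/(\sigma\sqrt{2\pi n})$. The lower limit of the ratio is thus at least $\sigma/\tau>1$.
\end{proof}

\subsection{Vertex-transitive graphs}
There is a counterexample to Conjecture~\ref{conj:vt} on twelve vertices.
\begin{example}
Let $G$ be $K_{6,6}$ with a perfect matching removed. Its layers have sizes $1,12,36,40,30,12,2$. The $40$ independent triples and the $6$ removed edges form an antichain of size $46$.
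\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:vt}]
In a vertex-transitive graph, every vertex lies in the same number of independent pairs, which gives normalised matching at $1$. So an antichain other than $\{\emptyset\}$ has at most $\max(q_1,q_2)$ members of size at most $2$. There are $\alpha-2$ further layers, whence $s(G)\le(\alpha-1)\max_rq_r$.

For the lower bound, let $H_j$ be the complete $j$-partite graph with parts of size $t$. Let $H$ be the Cartesian product having $jt^{\alpha-j}$ factors equal to $H_j$ for each $2\le j\le\alpha$. Let $N$ be its number of vertices and $G$ its complement. Then $G$ is vertex-transitive, and its independent sets are the cliques of $H$.

Each clique with at least two vertices lies in a unique \emph{fibre}, obtained by fixing all coordinates but one. So $G$ has independence number $\alpha$. There are $jt^{\alpha-j}N/(jt)=Nt^{\alpha-j-1}$ fibres isomorphic to $H_j$. Hence $q_1=N$ and, as $t\to\infty$,
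\[q_r=\sum_{j=r}^\alpha Nt^{\alpha-j-1}\binom jrt^r=(1+o(1))Nt^{\alpha-1}\qquad(2\le r\le\alpha).\]
Each fibre isomorphic to $H_j$ contains $t^j$ maximal cliques of $H$. Together the maximal cliques form an antichain of size $(\alpha-1)Nt^{\alpha-1}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Unions of antichains}
Inequality~\eqref{eq:LYM} also bounds families without long chains.
\begin{corollary}\label{cor:union}
Let $G$ be $P_n$ or $C_n$, and suppose that at least $j$ layers of $Q(G)$ have size at least $q_R$, where $R=\lceil n/3\rceil$. Then the maximum size of a family in $Q(G)$ with no chain of $j+1$ sets is the sum of the $j$ largest layer sizes.
\end{corollary}
\begin{proof}
Such a family $\A$ is a disjoint union of $j$ antichains. Let $T\ge q_R$ be the $j$th largest layer size. By~\eqref{eq:LYM},
\[|\A|\le jT+\sum_r|\A^{(r)}|\left(1-\frac T{q_{\min(r,R)}}\right)\le jT+\sum_r\max(q_r-T,0).\]
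The right-hand side is the size of the union of the $j$ largest layers.
\end{proof}
By Stirling's formula, $q_r^{9/n}$ tends to $64$ when $r\sim n/3$, and to $7^7/(2^25^5)>64$ when $r\sim2n/9$. As the layer sizes are unimodal, the corollary covers all $j\le n/9$ when $n$ is large. We have not been able to remove the restriction on $j$.
\begin{question}
Does the conclusion of Corollary~\ref{cor:union} hold for every $j$?
\end{question}

\subsection{Shadows in powers of paths}
Theorem~\ref{thm:NM} says that a maximal independent set of size $r$ is the only obstruction to normalised matching at $r$ in $Q(P_n)$. In $P_n^\ell$ there is no such set once $n>(2\ell+1)r$.
\begin{question}
Does $Q(P_n^\ell)$ have normalised matching at $r$ whenever $n>(2\ell+1)r$? Is $Q(P_n^2)$ Sperner for every $n$?
\end{question}

\end{document}
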